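\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\h{\mathbb{H}}
\newcommand\BB{\mathbb{B}}
\newcommand\EE{\mathbb{E}}
\newcommand\GG{\mathbb{G}}
\newcommand\TT{\mathbb{T}}
\newcommand\UU{\mathbb{U}}
\newcommand\YY{\mathbb{Y}}
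\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Period functions for resonant states]{Period functions for resonant states of cofinite Fuchsian groups, and the divisor of the twisted Selberg zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any cofinite Fuchsian group with cusps and any finite-dimensional representation with non-expanding cusp monodromy, we construct isomorphisms between generalized resonant states of the Laplacian, period functions, and Jordan chains of a transfer operator family whose Fredholm determinant is the twisted Selberg zeta function. They exist at every spectral parameter other than the poles of the family and the non-positive integers. We also determine the order of the zeta function at every point of the complex plane in spectral and topological terms.
\end{abstract}
\maketitle

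\section{Introduction and Statement of Results}

Let $\Gamma\subset\PSL(2,\R)$ be a cofinite Fuchsian group with cusps, acting on the upper half plane $\h$. Let $\chi\colon\Gamma\to\GL(V)$ be a finite-dimensional complex representation with \emph{non-expanding cusp monodromy}: for each parabolic $p\in\Gamma$, all eigenvalues of $\chi(p)$ have modulus $1$. Fedosova and Pohl \cite{FP} proved that the Selberg zeta function
\[
 Z(s,\chi)=\prod_{[\gamma]}\prod_{k=0}^\infty\det\big(1-\chi(\gamma)e^{-(s+k)l(\gamma)}\big)
\]
converges absolutely for large $\Rea s$, and that the condition on $\chi$ is necessary for this. Here $[\gamma]$ runs over the primitive hyperbolic conjugacy classes, and $l(\gamma)$ is the translation length.

For the modular group and trivial $\chi$, Mayer \cite{Mayer} expressed $Z$ by Fredholm determinants of the transfer operator of the Gauss map. Lewis and Zagier \cite{LZ} and Chang and Mayer \cite{CM} identified the relevant eigenfunctions with period functions of Maass cusp forms and Eisenstein series. For the cofinite Hecke triangle groups, M\"oller and Pohl \cite{MP} introduced a slow and a fast transfer operator family. Using \cite{BLZ}, they showed that certain $1$-eigenfunctions of the slow family are isomorphic to the Maass cusp forms. They also showed that $Z$ is the Fredholm determinant of the fast family, and conjectured that the $1$-eigenfunctions of the two families correspond on the line $\Rea s=\frac12$. Pohl \cite{Pohl_odd} proved a spectral version of this conjecture, and Adam and Pohl \cite{AP} proved the correspondence for $\Rea s>0$ and unitary twists. The description of cusp forms was extended to many other lattices in \cite{Pohl_dyn}, and the determinant formula to many other groups and twists in \cite{FP,PW}.

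These results leave two problems open. The first is the conjecture, recorded in \cite{AP}, that the remaining $1$-eigenfunctions describe the resonances, together with the question of how they account for multiple zeros of $Z$. The closest result beyond the modular group is due to Bruggeman and Pohl \cite{BP}. It concerns Hecke triangle groups of infinite covolume, trivial $\chi$ and $0<\Rea s<1$, $s\ne\frac12$, and it does not treat Jordan chains. The second problem, posed in \cite{FP}, is to find a spectral and topological description of the zeros of $Z(s,\chi)$ for non-unitary $\chi$. In this article we solve both problems for all cofinite groups with cusps.

In Section~\ref{sec_to} we attach slow and fast transfer operators to any $\Gamma$-invariant ideal tessellation of $\h$. For Hecke triangle groups we recover those of \cite{MP}. The fast family $\mc L_s$ is meromorphic on $\C$ and satisfies $Z(s,\chi)=\det(1-\mc L_s)$. For $s_0\in\C$ let $\mc N(1-\mc L)$ be the space of Jordan chains of the family $1-\mc L_s$ at $s_0$. Let $\FE(s_0)$ be the space of generalized period functions, defined by the slow operator, and let $\mc R(s_0)$ be the space of generalized resonant states of the Laplacian. For trivial $\chi$, the chains of length one in $\mc R(s_0)$ are the invariant eigenfunctions which equal a multiple of $y^{1-s_0}$ in each cusp, up to exponentially small terms.

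Our first main result, Theorem~\ref{thmA} in Section~\ref{sec_res}, provides explicit isomorphisms
\[
 \mc R(s_0)\;\cong\;\FE(s_0)\;\cong\;\mc N(1-\mc L)
\]
\emph{for every $s_0\notin-\N_0$ which is not a pole of $\mc L_s$}. They preserve the lengths of chains. In particular, the $1$-eigenspace of $\mc L_{s_0}$ is isomorphic to the space of resonant states. For trivial $\chi$ the theorem covers every parameter at which $\mc L_s$ is defined.

Our second main result, Theorem~\ref{thmB} in Section~\ref{sec_div}, has no exceptional parameters. For a cusp $a$ let $N_a$ be the nilpotent logarithm of the cusp monodromy on its generalized $1$-eigenspace $V_a$, with $N_a^0=\mathrm{id}_{V_a}$. Let $W_n=\mathrm{Sym}^{2n}(\C^2)\otimes V$. Then
\[
 \ord_{s_0}Z(\cdot,\chi)=\dim\mc R(s_0)+
 \begin{cases}
 \dim H^1(\Gamma,W_n)-\dim H^0(\Gamma,W_n) & \text{if $s_0=-n\in-\N_0$,}\\
 -\sum_a\rank N_a^{\max(0,2s_0-1)} & \text{if $s_0\in\frac12+\Z$,}\\
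 0&\text{otherwise.}
 \end{cases}
\]
Thus Jordan blocks in the cusp monodromy can produce poles to the right of $\frac12$, but never at positive integers.

For unitary $\chi$ the divisor of $Z$ is classically obtained from the trace formula \cite{Venkov}; Doll and Pohl \cite{DP} recently treated unitary twists in infinite area. For groups without cusps we refer to Bunke and Olbrich \cite{BO} and to Frahm and Spilioti \cite{FS}. Our proofs use neither a trace formula nor scattering theory. We do not treat groups of infinite covolume.

Several ingredients are borrowed. For cocompact groups, Pollicott \cite{Pollicott} related boundary values of Laplace eigenfunctions to eigendistributions of transfer operators. The kernel $|t-x|^{-2s}$ turns boundary values into eigenfunctions in \cite{LZ} and in the work of Lopes and Thieullen \cite{LT}. Families of hyperfunctions are used to study the divisor in \cite{BO}, and generalized resonant states are matched under the Poisson transform in \cite{GHW}, in both cases without cusps. One-sided averages come from \cite{LZ,BLZ}. The main new step is to cut boundary values at the cusps canonically in the parameter $s$, and to compute exactly what is lost or gained where this cutting has a pole.

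\section{Preliminaries}

\subsection{Laurent series and Jordan chains}

Throughout we fix $s_0\in\C$ and put $s=s_0+\eps$. For a vector space $X$ we let $X((\eps))$ be the space of formal Laurent series with finitely many negative powers. The elements of $X[[\eps]]$ are called \emph{regular}. We write $f\equiv g$ if $f-g$ is regular, and call the class of $f$ its \emph{principal part}. Supports, germs and limits of series are understood coefficientwise.

A meromorphic operator family $L_s$ acts on series through its Laurent expansion. We let $\mc N(1-L)$ be the $\C[\eps]$-module of principal parts of those $f$ for which $(1-L_s)f$ is regular. If $L_s$ is holomorphic at $s_0$, then $\sum_{j<k}f_j\eps^{j-k}$ lies in $\mc N(1-L)$ if and only if
\[
 f_n=\sum_{i+j=n}\frac1{i!}\,(\partial_s^iL_s)\big|_{s=s_0}\,f_j\qquad(0\le n<k).
\]
Such a sequence is a \emph{Jordan chain} of the family. The elements annihilated by $\eps$ form $\eps^{-1}\ker(1-L_{s_0})$. We need a special case of the theory of Gohberg and Sigal \cite{GS}.

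\begin{lemma}\label{GS}
Let $L_s$ be a meromorphic family of trace class operators on a Hilbert space $X$, with $\det(1-L_s)$ not identically zero. Suppose that it has at most a simple pole at $s_0$, with residue of finite rank $\varrho$. Then
\[
 \dim\mc N(1-L)=\ord_{s_0}\det(1-L_s)+\varrho .
\]
Moreover $1-L_s$ is invertible on $X((\eps))$, and the pole order of its inverse is at most this number.
\end{lemma}

\begin{proof}
Choose a projection $E$ with $\ker E=\ker\Res L_s$, and put $D=1-E+\eps E$. Then $B=(1-L_s)D$ is holomorphic and $\det B=\eps^\varrho\det(1-L_s)$. For regular $f$, the series $(1-L_s)f$ is regular if and only if $f\in DX[[\eps]]$. Hence $D$ induces an isomorphism $\mc N(B)\to\mc N(1-L)$. Take a Schur complement and then the Smith normal form. This shows that, up to holomorphically invertible factors, $B$ is the direct sum of an identity and $\mathrm{diag}(\eps^{k_1},\dots,\eps^{k_r})$, where $\sum k_i=\ord\det B$. All claims follow.
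\end{proof}

\subsection{Hyperfunctions and the Poisson transform}

For functions on subsets of $\partial\h=\R\cup\{\infty\}$ we use the action
\[
 \tau_s(\gamma^{-1})f(t)=|\gamma'(t)|^sf(\gamma t).
\]
A function is \emph{analytic at $\infty$} if $f(t)=|t|^{-2s}g(1/t)$ with $g$ analytic at $0$. Series in $\eps$ are expanded in local charts. A change of chart multiplies by $h^s$ with $h$ positive and analytic, and so preserves regularity. On $V$-valued functions we let $\Gamma$ act by $\gamma f=\chi(\gamma)\tau_s(\gamma)f$.

Let $\BB$ be the space of Laurent series of $V$-valued hyperfunctions on $\partial\h$, and $\BB^\circ$ its subspace of regular series. The action is $(\gamma\mu)(\varphi)=\chi(\gamma)\mu(\tau_s(\gamma^{-1})\varphi)$. We use the following facts freely \cite[Chapter~9]{Hormander}. Hyperfunctions form a flabby sheaf. Those supported in a compact set $K$ are the continuous functionals on analytic germs at $K$. One supported in $K_1\cup K_2$ is a sum of two supported in $K_1$ and $K_2$.

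Let $\EE$ be the space of Laurent series $u$ of smooth functions $\h\to V$ with
\[
 \Delta u=s(1-s)u,\qquad \Delta=-y^2(\partial_x^2+\partial_y^2),
\]
and let $\EE^\circ$ be its subspace of regular series. The action is $(\gamma u)(z)=\chi(\gamma)u(\gamma^{-1}z)$. The \emph{Poisson transform}
\[
 \mc P\colon\BB\to\EE,\qquad \mc P\mu(z)=\mu\big(R(\cdot,z)^s\big),\qquad R(t,z)=\frac{y}{|t-z|^2},
\]
is equivariant. Helgason's theorem \cite[Introduction, Theorem~4.3]{Helgason} states that, at a fixed parameter outside $-\N_0$, it maps the hyperfunctions bijectively onto the space of all eigenfunctions.

If $s_0\notin-\N_0$ we put $M=\BB^\circ$ and $c=1$. If $s_0=-n$ we put $c=\eps$, and we let $M$ consist of those $\mu\in\BB^\circ$ whose constant term annihilates the space $F_n$ of polynomials of degree at most $2n$. In this case $\BB^\circ/M=\Hom(F_n,V)\cong W_n$.

\begin{lemma}\label{poisson}
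The map $c^{-1}\mc P\colon\BB\to\EE$ is bijective and maps $M$ onto $\EE^\circ$.
\end{lemma}

\begin{proof}
For $s_0\notin-\N_0$ apply Helgason's theorem to one coefficient after the other. Let $s_0=-n$. In the disc model,
\[
 \mc P(e^{ik\theta})=\frac{(s)_{|k|}}{|k|!}(1-r^2)^sr^{|k|}\,{}_2F_1(s,s+|k|;|k|+1;r^2)\,e^{ik\theta}.
\]
Euler's transformation gives $\mc P=\mc P'C$, where $\mc P'$ is the transform with parameter $1-s$ and $C$ multiplies the $k$-th Fourier coefficient by $(s)_{|k|}/(1-s)_{|k|}$. This factor is non-zero at $s_0$ for $|k|\le n$ and has a simple zero for $|k|>n$. On a small circle about $s_0$, the factor and its reciprocal are bounded by a power of $|k|+2$. So their Laurent coefficients are multipliers of hyperfunctions. As $F_n$ is spanned by the modes with $|k|\le n$, we obtain $CM=\eps\BB^\circ$. The first case applies to $\mc P'$.
\end{proof}

For $\mu\in\BB$ supported in a closed interval $K\ne\partial\h$ we define
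\[
 \Phi\mu(t)=\mu\big(|t-\cdot|^{-2s}\big)\qquad(t\notin K).
\]
The identity $|\gamma t-\gamma x|^2=|\gamma'(t)\gamma'(x)|\,|t-x|^2$ shows that $\Phi$ is equivariant. If $K$ is bounded and $|t|$ is large, then
\begin{equation}\label{moments}
 \Phi\mu(t)=|t|^{-2s}\sum_{k\ge0}\frac{(2s)_k}{k!}\,\mu(x^k)\,t^{-k}.
\end{equation}
The moments $\mu(x^k)$ determine $\mu$, and we read off the following.

\begin{lemma}\label{kernel}
The map $\Phi$ is injective. If $2s_0\notin-\N_0$, then $\Phi\mu$ is regular if and only if $\mu$ is. If $2s_0=-r\in-\N_0$, then $\eps^{-1}\Phi\mu$ is regular if and only if $\mu$ is regular and its constant term annihilates the polynomials of degree at most $r$.
\end{lemma}

\subsection{Averages at cusps}

When working at a cuspidal point $a$, we choose the coordinate so that $a=\infty$ and the stabilizer $\Gamma_a$ is generated by $T\colon t\mapsto t+1$. Let $V_a$ be the generalized $1$-eigenspace of $\chi(T)$, with spectral projection $\pi_0$. Write $\chi(T)=e^N$ on $V_a$, with $N=N_a$ nilpotent. We set
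\[
 V_a(s_0)=\begin{cases}N^{\max(0,2s_0-1)}V_a&\text{if }2s_0\in\Z,\\0&\text{otherwise,}\end{cases}
 \qquad \kappa=\kappa(s_0)=\sum_{a\bmod\Gamma}\dim V_a(s_0).
\]
Let $\BB_a\subset\BB$ consist of the series vanishing near $a$. For a $V$-valued analytic germ $f$ at $a$ and for $\nu\in\BB_a$ we define
\[
 \Av_\pm f=\sum_{n\ge0}T^{\mp n}f\quad(\pm t\gg0),\qquad
 \sigma_+\nu=\sum_{n\ge0}T^n\nu,\qquad\sigma_-\nu=\sum_{n\ge1}T^{-n}\nu,
\]
and $\sigma=\sigma_++\sigma_-$. Since $\|\chi(T)^n\|$ grows polynomially, these sums converge for large $\Rea s$ when applied to a single coefficient.

\begin{lemma}\label{averages}
The operators $\Av_\pm$ and $\sigma_\pm$ extend meromorphically to $\C$, with at most simple poles, and
\begin{equation}\label{telescope}
 (1-T^{\mp1})\Av_\pm f=f,\qquad(1-T)\sigma_\pm\nu=\sigma_\pm(1-T)\nu=\pm\nu .
\end{equation}
The residue of $\Av_\pm f$ at $s_0$ depends only on a finite jet of $f$ and ranges over the functions $e^{tN}v$ with $v\in V_a(s_0)$. The residues of $\sigma_+\nu$ are supported at $a$ and form a space of dimension $\dim V_a(s_0)$. Each of them is attained with $\nu$ supported at any given point other than $a$. If $2s_0\in\Z$, then $\Res\sigma_-=(-1)^{2s_0+1}\Res\sigma_+$.
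\end{lemma}

\begin{proof}
Write $f(t)=|t|^{-2s}g(1/t)$ and split $g=\sum g_kw^k$ into a Taylor polynomial and a remainder. The remainder contributes a series which converges in an arbitrarily large half plane. The polynomial contributes finitely many series $\sum_n\zeta^n(|t|+n)^{k-2s}$, with $k\in\Z$, $|\zeta|=1$ and coefficients polynomial in $t$. These are entire for $\zeta\ne1$ and are Hurwitz zeta functions for $\zeta=1$. Cauchy's estimates give continuity in $f$. The $\sigma_\pm$ are transposes of such averages, and \eqref{telescope} follows by continuation.

Poles occur only on $V_a$ and for $2s_0\in\Z$. There $\chi(T)^{\mp n}=e^{tN}e^{-(t\pm n)N}$. With $[x^{-1}]$ denoting the coefficient of $x^{-1}$, we get
\[
 \Res\Av_+f=\tfrac12e^{tN}[x^{-1}]\big(e^{-xN}x^{-2s_0}\pi_0g(1/x)\big)
 =\tfrac12e^{tN}\!\!\sum_{j\ge\max(0,2s_0-1)}\!\!\frac{(-N)^j}{j!}\pi_0g_{j+1-2s_0}.
\]
In the same way, for scalar $\varphi(t)=|t|^{-2s}g(1/t)$,
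\[
 (\Res\sigma_+\nu)(\varphi)=\tfrac12[x^{-1}]\big(e^{xN}x^{-2s_0}g(1/x)\big)\cdot(\pi_0\nu)(e^{-tN}).
\]
On the negative side we have $|x|^{-2s_0}=(-1)^{2s_0}x^{-2s_0}$ and $x^{-1}=-|x|^{-1}$, which gives the sign. The remaining claims can be read off from these formulas.
\end{proof}

\subsection{Resonant states}

Let $u\in\EE$ be $\Gamma_a$-invariant. Let $\xi\in\R$ be such that $e^{i\xi}$ is an eigenvalue of $\chi(T)$, with spectral projection $\pi_\xi$. On its range write $\chi(T)=e^{i\xi+N_\xi}$ with $N_\xi$ nilpotent. The Fourier coefficient
\[
 u_\xi(y)=\int_0^1e^{-(i\xi+N_\xi)x}\pi_\xi u(x+iy)\,dx
\]
satisfies $u_\xi''+(i\xi+N_\xi)^2u_\xi=s(s-1)y^{-2}u_\xi$. We call $u$ \emph{outgoing at $a$} if $u_\xi(y)\to0$ as $y\to\infty$ for all $\xi\ne0$, and if $y^{s-1}u_0(y)$ is a polynomial in $y^2$ with coefficients in $V_a((\eps))$.

The space $\mc R(s_0)$ of \emph{generalized resonant states} consists of the $\Gamma$-invariant classes in $\EE/\EE^\circ$ which have, for each cuspidal point $a$, a representative that is outgoing at $a$. If $\eps^{-1}u\in\mc R(s_0)$ with $u$ independent of $\eps$, we call $u$ a \emph{resonant state}.

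\begin{remark}\label{fourier}
If $\chi(T)$ is diagonalizable, the condition at $a$ says that the class has a Fourier expansion
\[
 c_0\,y^{1-s}+\sum_{\xi\ne0}c_\xi\sqrt y\,K_{s-\frac12}(|\xi|y)\,e^{i\xi x}
\]
with principal parts $c_\xi$. Indeed, convergence for all $y>0$ forces the coefficients of the $c_\xi$ to grow subexponentially in $\xi$, by induction on the order in $\eps$. The same series then defines an outgoing element of $\EE$.
\end{remark}

\begin{lemma}\label{outgoing}
The Poisson transform maps $\sigma\BB_a$ onto the space of elements of $\EE$ which are outgoing at $a$.
\end{lemma}

\begin{proof}
Let $u=\mc P\sigma\nu$. Unfolding for large $\Rea s$ gives
\[
 u_\xi(y)=\int_\R e^{-(i\xi+N_\xi)x}\frac{y^s\,dx}{(x^2+y^2)^s}\cdot(\pi_\xi\nu)\big(e^{-(i\xi+N_\xi)t}\big).
\]
For $\xi\ne0$ the integral is a finite combination of $\xi$-derivatives of
\[
 2\sqrt\pi\,\Gamma(s)^{-1}|\xi/2|^{s-\frac12}\sqrt y\,K_{s-\frac12}(|\xi|y).
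\]
For $\xi=0$ it equals $\sum_jB(j+\frac12,s-j-\frac12)\,y^{1-s+2j}N^{2j}/(2j)!$, where $B$ is the beta function. By continuation, $u$ is outgoing.

Conversely let $\mc P\mu$ be outgoing, so that $T\mu=\mu$. On $\R$ write $\mu=\mu_++\mu_-$ with supports in $[0,\infty)$ and $(-\infty,0]$. Then $\nu=(1-T)\mu_+=-(1-T)\mu_-$ is supported in $[0,1]$, and $\sigma\nu=\mu$ on $\R$. So $\rho=\mu-\sigma\nu$ is supported at $\infty$, and $\mc P\rho$ is outgoing. It remains to show that $\mc P\rho=0$.

We have $R(t,z)^s=y^s|t|^{-2s}((1-x/t)^2+y^2/t^2)^{-s}$. Hence the coefficients of $y^{-s}\mc P\rho$ are entire in $(x,y)$ and even in $y$. Suppose that $(\mc P\rho)_\xi\ne0$, and let $g\neq0$ and $g_1$ be the two lowest coefficients of $y^{-s}(\mc P\rho)_\xi$. They are even and entire.

If $\xi=0$, then $y^{2s_0-1}g$ and $y^{2s_0-1}(g_1+2g\log y)$ are polynomials. This makes $\log y$ meromorphic at $0$, which is absurd. If $\xi\ne0$, apply the highest power of $N_\xi$ which does not annihilate $g$. The result solves the scalar equation, and decays after multiplication by $y^{s_0}$. So it is a non-zero multiple of $y^{-\alpha}K_\alpha(|\xi|y)$, where $\alpha=s_0-\frac12$. But this function is not even and entire: it has a logarithmic term if $\alpha\in\Z$, and a term $y^{-2\alpha}$ otherwise.
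\end{proof}

From now on we use Lemmas~\ref{poisson} and \ref{outgoing} to identify $\mc R(s_0)$ with the space of $\Gamma$-invariant classes in $\BB/M$ which have a representative in $\sigma\BB_a$ for each $a$.

\section{Period functions and transfer operators}\label{sec_to}

In this section we extend the two transfer operator families of \cite{MP} to the pair $(\Gamma,\chi)$ and compare their Jordan chains. The proof of the determinant formula follows \cite{Mayer,MP,FP}. The comparison extends the one in \cite{AP}.

\subsection{Slow transfer operator}

We fix a $\Gamma$-invariant locally finite tessellation of $\h$ by ideal polygons, called \emph{tiles}. We require that its vertices are the cuspidal points and that there are finitely many orbits of edges. Such a tessellation exists: apply the canonical decomposition of Epstein and Penner \cite{EP} to a torsion-free normal subgroup of finite index and a $\Gamma$-invariant family of horoballs. Its dual graph is a tree.

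Each edge divides $\partial\h$ into two closed intervals $I$ and $I^c$, called \emph{arcs}. The \emph{arcs of a tile} are those cut off by its sides; they cover $\partial\h$ and have disjoint interiors. If $I^c$ is an arc of the tile $P$, then the other arcs of $P$ are the \emph{children} of $I$, and $I$ is a \emph{parent} of each of them. Note that $J$ is a parent of $I$ if and only if $J^c$ is a child of $I^c$.

Orient $\partial\h$ like $\R$. Each arc $I$ has exactly one parent $p_1I$ with the same initial point and exactly one parent $p_2I$ with the same terminal point. The maps $p_1,p_2$ are equivariant bijections. The remaining parents, said to be of type $0$, contain $I$ in their interior.

The group $\Gamma$ acts freely on the arcs, since no non-trivial element fixes two cuspidal points. All \emph{families} $(\psi_I)$ below are understood to be equivariant, that is, $\psi_{\gamma I}=\gamma\psi_I$. We define
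\[
 (\Pi_j\psi)_I=\psi_{p_jI}\quad(j=1,2),\qquad(\Pi_0\psi)_I=\sum_{J\text{ parent of $I$ of type }0}\psi_J .
\]
The \emph{slow transfer operator} is $\Pi_0+\Pi_1+\Pi_2$. We let $\FE(s_0)$ be the space of families $\psi$, with $\psi_I$ a principal part of analytic functions on the interior of $I$, such that
\begin{equation}\label{funceq}
 \psi=(\Pi_0+\Pi_1+\Pi_2)\psi
\end{equation}
and such that, near each endpoint $a$ of $I$, $\psi_I$ is the principal part of $\Av_\pm f$ for some Laurent series $f$ of analytic germs at $a$. The sign is $+$ at terminal points and $-$ at initial points. We call these families \emph{generalized period functions}.

\begin{remark}\label{asymp}
Let $\chi$ be trivial and $\kappa(s_0)=0$. For a solution $\eps^{-1}\psi$ of \eqref{funceq}, the endpoint condition is equivalent to an asymptotic expansion
\[
 \psi_I(t)\sim|t|^{1-2s_0}\sum_{k\ge0}c_kt^{-k}.
\]
Averages have such expansions by the Euler--Maclaurin formula. Conversely, $f=(1-T^{\mp1})\psi_I$ is analytic at $a$ by \eqref{funceq}. Then $\psi_I-\Av_\pm f$ is periodic and has an expansion in which no exponent is $0$. Hence it vanishes.
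\end{remark}

\subsection{Fast transfer operator and its Fredholm determinant}

Divide each arc $I$ into its first child $K_{1,I}=p_1^{-1}I$, its last child $K_{2,I}=p_2^{-1}I$, and the closed interval $K_{0,I}$ between them, which may be a point. Let $\mc X$ be the space of families $f=(f_0,f_1,f_2)$ such that $f_{j,I}$ is a $V$-valued analytic germ at $K_{j,I}$. With $S_j=\sum_{n\ge1}\Pi_j^n$, the \emph{fast transfer operator} is
\[
 \mc L_s=\begin{pmatrix}\Pi_0&S_1&S_2\\ \Pi_0&0&S_2\\ \Pi_0&S_1&0\end{pmatrix}.
\]
Let $a$ be the initial ($j=1$) or terminal ($j=2$) point of $I$, and let $k$ be the number of $\Gamma_a$-orbits of edges at $a$. Then $p_j^kI$ is $TI$ or $T^{-1}I$, respectively, and
\begin{equation}\label{Sav}
 (S_jf_j)_I=\Av_\mp\Big(\sum_{n=1}^k(\Pi_j^nf_j)_I\Big).
\end{equation}
By Lemma~\ref{averages}, $\mc L_s$ is meromorphic with at most simple poles. Since $(1-\Pi_j)S_j=\Pi_j$ has no pole, the residue of $(S_jf_j)_I$ is the same for all arcs on a given side of $a$. So $\Res S_j$ has rank $\kappa$ and $\Res\mc L_s$ has rank $2\kappa$. In particular, $s_0$ is a pole if and only if $\kappa(s_0)>0$.

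We now choose domains. For each orbit of arcs fix a representative $I$ and a chart in which it is bounded. Enlarge $K_{j,I}$ to an open interval $O_{j,I}$, by $\delta$ beyond an endpoint interior to $I$ and by $\delta'$ beyond an endpoint of $I$. Transport these intervals by $\Gamma$. Suppose that $\delta$ is small and that $\delta'$ is small compared to $\delta$. Then:
\begin{itemize}
\item if $J$ is a parent of $I$ of type $0$, every $O_{i,I}$ is relatively compact in $O_{0,J}$;
\item for $j=1,2$ and $i\ne j$, the intervals $O_{i,p_j^{-n}J}$ with $n\ge1$ lie in one compact subset of $O_{j,J}$.
\end{itemize}
Let $U_{j,I}$ be the lens $\{z:|\arg\frac{z-\alpha}{\beta-z}|<\delta\}$ over $O_{j,I}=(\alpha,\beta)$. Lenses are equivariant and convex, and they inherit these inclusions. Let $H_\delta\subset\mc X$ be the direct sum of the Bergman spaces of $V$-valued functions on the $U_{j,I}$, taken over the representatives $I$. Then $\mc L_s$ factors through restriction to relatively compact subdomains, so it is a meromorphic family of trace class operators on $H_\delta$. Along a suitable sequence $\delta\to0$ the spaces $H_\delta$ increase and exhaust $\mc X$.

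\begin{prop}\label{det}
On each $H_\delta$ we have $\det(1-\mc L_s)=Z(s,\chi)$. In particular, $Z(\cdot,\chi)$ extends meromorphically to $\C$.
\end{prop}

\begin{proof}
Consider chains of arcs in which each arc is a parent of the preceding one. Each step has type $0$, $1$ or $2$. A \emph{block} is a single step of type $0$, or a maximal run of steps of type $1$, or of type $2$. The diagonal terms of $\mc L_s^n$ correspond to the $\Gamma$-classes of periodic chains with a marked period, leading from some $I$ to $\gamma I$ and consisting of $n$ blocks. Such a term is the operator $f\mapsto\chi(\gamma)\tau_s(\gamma)f$, and $\gamma^{-1}$ maps the lens relatively compactly into itself. Thus $\gamma$ is hyperbolic, and the chain records the edges crossed by its axis. By Ruelle's formula \cite{Ruelle}, the term has trace
\[
 \Tr\chi(\gamma)\,\frac{e^{-sl(\gamma)}}{1-e^{-l(\gamma)}}.
\]
Conversely, the axis of a hyperbolic $\gamma$ has non-cuspidal endpoints. So the edges it crosses form a $\gamma$-periodic chain, which is not entirely of type $1$ or entirely of type $2$. If $\gamma$ is primitive and its period has $n_0$ blocks, then the class of $\gamma^k$ contributes exactly $n_0$ terms to $\Tr\mc L_s^{kn_0}$. For large $\Rea s$ all sums converge absolutely \cite{FP}, and
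\[
 \sum_{n\ge1}\frac1n\Tr\mc L_s^n=\sum_{[\gamma]}\sum_{k\ge1}\frac{\Tr\chi(\gamma)^k}{k}\,\frac{e^{-ksl(\gamma)}}{1-e^{-kl(\gamma)}}=-\log Z(s,\chi).\qedhere
\]
\end{proof}

\begin{lemma}\label{germs}
For $\mc L_s$ on $\mc X$, and for its transpose on the dual space $\mc X'$, the module $\mc N$ has dimension $\ord_{s_0}Z+2\kappa$. The transpose of $1-\mc L_s$ is bijective on $\mc X'((\eps))$.
\end{lemma}

\begin{proof}
Polynomials are dense in the Bergman space of a bounded convex domain. So the duals $H_\delta'$ form a decreasing sequence with intersection $\mc X'$. A Laurent polynomial $f$ represents an element of $\mc N$ if and only if the principal part of $(1-\mc L_s)f$ lies in $\eps^{-1}$ times the range of the residue. This range is the same for all $H_\delta$ and for $\mc X$, and the analogous statement holds for the duals. Hence the modules $\mc N$ for the various $\delta$ are nested. By Lemma~\ref{GS} and Proposition~\ref{det} they all have dimension $\ord_{s_0}Z+2\kappa$, so they coincide. Finally, the inverses on the spaces $H'_\delta((\eps))$ are compatible and have uniformly bounded pole order.
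\end{proof}

\subsection{Comparison of the two families}

\begin{prop}\label{slowfast}
For every $s_0\in\C$, the map
\[
 f\mapsto\psi=\Pi_0f_0+S_1f_1+S_2f_2
\]
induces an isomorphism $\mc N(1-\mc L)\to\FE(s_0)$. Its inverse is given by
\[
 \psi\mapsto\big(\psi,(1-\Pi_1)\psi,(1-\Pi_2)\psi\big).
\]
\end{prop}

\begin{proof}
Let $f\equiv\mc L_sf$. Then $\psi\equiv f_0$ on $K_{0,I}$, and $\psi\equiv(1+S_j)f_j$ on $K_{j,I}$ minus the endpoint of $I$. This gives the endpoint condition. It also gives $\Pi_0\psi\equiv\Pi_0f_0$ and $\Pi_j\psi\equiv S_jf_j$, and hence \eqref{funceq} and the formula for the inverse. If $f$ is regular, then so is $\mc L_sf$, hence so are the $S_jf_j$ and $\psi$. Thus the map is well defined and injective.

Let $\psi\in\FE(s_0)$. By \eqref{funceq}, $(1-\Pi_j)\psi$ extends analytically to $K_{j,I}$. Choose $f$ with the stated principal part. Near the endpoint $a$ of $I$ in $K_{j,I}$ we have $\psi_I\equiv\Av_\mp g$ for some $g$. By \eqref{telescope}, $g\equiv\sum_{n<k}(\Pi_j^nf_j)_I$, with $k$ as in \eqref{Sav}. So $\psi-(1+S_j)f_j$ is the principal part of the average of a regular germ, and therefore equals $\eps^{-1}e^{tN}v$ with $v\in V_a(s_0)$. It is annihilated by $1-\Pi_j$, so $v$ is the same for all arcs on this side of $a$. By Lemma~\ref{averages} we can remove it by adding a regular element to $f_j$. Then $\Pi_j\psi\equiv S_jf_j$, and \eqref{funceq} yields $f\equiv\mc L_sf$.
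\end{proof}

\section{Resonant states and period functions}\label{sec_res}

This section is devoted to the following theorem.

\begin{thm}\label{thmA}
Suppose that $s_0\notin-\N_0$ and that $s_0$ is not a pole of $\mc L_s$. Then there are isomorphisms of $\C[\eps]$-modules
\[
 \mc R(s_0)\cong\FE(s_0)\cong\mc N(1-\mc L),
\]
and these spaces have dimension $\ord_{s_0}Z(\cdot,\chi)$. If $2s_0\notin-\N_0$, the period function of $u=\mc P\mu$ is
\begin{equation}\label{periodmap}
 \psi_I(t)=\mu_{I^c}\big(|t-\cdot|^{-2s}\big),
\end{equation}
where $\mu_{I^c}$ is the canonical restriction of $\mu$ to $I^c$ constructed below.

If $s_0\in\frac12+\N_0$ is a pole, there is still an exact sequence
\[
 0\to\C^{\kappa}\to\FE(s_0)\to\mc R(s_0)\to0.
\]
\end{thm}

We first describe the Jordan chains of the transposed operator by hyperfunctions on arcs. We then glue these to boundary values of resonant states, and finally apply $\Phi$. In the first two steps $s_0$ is arbitrary.

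\subsection{The transposed operator}

Let $\chi^*$ be the contragredient representation. It has the same $\kappa$. Moreover $Z(s,\chi^*)=Z(s,\chi)$, because inversion permutes the primitive classes. Let $\mc L_s'$ be the transpose of the fast operator for $\chi^*$. It acts on families $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ of $V$-valued hyperfunctions, with $\lambda_{j,I}$ supported in $K_{j,I}$, by
\[
 \mc L_s'\lambda=\big(\Pi_0'(\lambda_0+\lambda_1+\lambda_2),\ S_1'(\lambda_0+\lambda_2),\ S_2'(\lambda_0+\lambda_1)\big).
\]
Here $(\Pi_j'\mu)_I=\mu_{p_j^{-1}I}$ for $j=1,2$, the operator $\Pi_0'$ sums over the remaining children of $I$, and $S_j'=\sum_{n\ge1}(\Pi_j')^n$. We put $d=1-\Pi_0'-\Pi_1'-\Pi_2'$.

A series supported in $I$ is \emph{tame} at the terminal point $a$ of $I$ if it lies in $\sigma_+\BB_a$, and at the initial point $a$ if it lies in $\sigma_-\BB_a$. These spaces contain $\BB_a$ by \eqref{telescope}, so tameness depends only on the germ at $a$. This germ is $\Gamma_a$-invariant. We consider two spaces of families of series in $\BB$, with $I$-th member supported in $I$:
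\begin{itemize}
\item $\YY$ consists of those $\nu$ for which $\nu_I$ vanishes near the endpoints of $I$;
\item $\TT$ consists of those $\mu$ which are tame at all endpoints and satisfy $d\mu\in\YY$.
\end{itemize}
The condition $d\mu\in\YY$ says that all arcs on the same side of a cuspidal point carry the same germ there. Let $\mc D$ be the module of principal parts of those $\mu\in\TT$ for which $d\mu$ is regular.

\begin{prop}\label{dual}
The map $d\colon\TT\to\YY$ is bijective, and $\mc D\cong\mc N(1-\mc L')$. In particular, $\dim\mc D=\ord_{s_0}Z+2\kappa$.
\end{prop}

\begin{proof}
Suppose that a family $\eta$ vanishes near the initial points. Then $(1+S_1')\eta$ is the only solution $\mu$ of $(1-\Pi_1')\mu=\eta$ which is tame at the initial points. Indeed, it is tame by the transpose of \eqref{Sav}. Uniqueness holds because $1-T$ is injective on $\sigma_-\BB_a$ by \eqref{telescope}. The same applies to $S_2'$ and terminal points.

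Let $\nu\in\YY$ and write $\nu=\nu_0+\nu_1+\nu_2$, with $\nu_{j,I}$ supported in $K_{j,I}$. Consider the equation
\begin{equation}\label{inhom}
 (1-\mc L_s')\lambda=\big(\nu_0,\ (1+S_1')\nu_1,\ (1+S_2')\nu_2\big),
\end{equation}
and put $\mu=\lambda_0+\lambda_1+\lambda_2$. The component with index $1$ reads
\[
 \lambda_1=(1+S_1')\big(\Pi_1'(\lambda_0+\lambda_2)+\nu_1\big).
\]
By the preceding paragraph, this means that $\mu$ is tame at the initial points and $\lambda_1=\Pi_1'\mu+\nu_1$. Hence \eqref{inhom} holds if and only if $\mu$ is tame and $\lambda_j=\Pi_j'\mu+\nu_j$ for $j=0,1,2$. So the solutions of \eqref{inhom} correspond bijectively to the $\mu\in\TT$ with $d\mu=\nu$. By Lemma~\ref{germs} there is exactly one.

If $\nu$ is regular, choose the $\nu_j$ regular. By Lemma~\ref{averages}, the residue of the right hand side of \eqref{inhom} lies in the range of $\Res\mc L_s'$. So the principal part of $\lambda$ lies in $\mc N(1-\mc L')$. This defines a map $\mu\mapsto(\Pi_j'\mu)_j$ on $\mc D$, which is injective since $\mu\equiv\sum_j\Pi_j'\mu$. Conversely, given $\lambda\equiv\mc L_s'\lambda$, the family
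\[
 \mu=\lambda_0+S_1'(\lambda_0+\lambda_2)+S_2'(\lambda_0+\lambda_1)
\]
lies in $\TT$. It satisfies $\mu\equiv\sum_j\lambda_j$ and $\Pi_j'\mu\equiv\lambda_j$. So the map is onto.
\end{proof}

\subsection{Gluing}

Put $\GG_a=\sigma_+\BB_a+\sigma_-\BB_a$. By \eqref{telescope}, its subspace of $\Gamma_a$-invariants is $\sigma\BB_a$. Let $\UU$ be the space of equivariant families $(\mu_P)$ in $\BB$, indexed by the tiles, such that for each vertex $a$ of $P$ we have $\mu_P\in\GG_a$, with germ at $a$ independent of $P$.

Let $I$ be an arc of $P$ and $I^c$ an arc of $P'$. Then $\mu_P-\mu_{P'}$ vanishes near the endpoints of $I$. Therefore
\[
 \mu_P-\mu_{P'}=(\partial\mu)_I-(\partial\mu)_{I^c}
\]
defines a map $\partial\colon\UU\to\YY$.

\begin{lemma}\label{glue}
Setting $\mu_P=\sum_{I\text{ arc of }P}\mu_I$ defines a bijection $\TT\to\UU$ which transforms $d$ into $\partial$. The regular elements of $\TT$ have codimension $\kappa$ in the regular elements of $\UU$.
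\end{lemma}

\begin{proof}
The arcs of $P'$ are $I^c$ and the children of $I$, and symmetrically for $P$. This gives the claim about $d$ and $\partial$.

Suppose that $\sigma_+\nu$ vanishes on $\R$ near $+\infty$. Its restriction $\nu'$ to $\R$ then has compact support, and $(1-T)\nu'=\nu$. So $\sigma_+\nu=\nu'$ has zero germ at $a$. It follows that each germ from $\GG_a$ is uniquely a sum of two tame germs, one for each side of $a$. Given $(\mu_P)\in\UU$, we recover $\mu_I$ by gluing the restriction of $\mu_P$ to the interior of $I$ with the tame germs at its endpoints. This proves bijectivity.

Now let all $\mu_P$ be regular. Then the principal parts of the two tame germs at $a$ are opposite, hence supported at $a$. The argument just given, applied to principal parts, shows that these germs are those of $\sigma_\pm\nu_\pm$ with regular $\nu_\pm$. So their principal parts are $\pm\eps^{-1}\rho_a$, with $\rho_a$ in the range of $\Res\sigma_+$. The family $(\mu_I)$ is regular if and only if all $\rho_a$ vanish. Every equivariant choice of the $\rho_a$ occurs, because by flabbiness we may prescribe the germs of $\mu_I$ at the endpoints and keep it regular in the interior. Lemma~\ref{averages} gives the dimension.
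\end{proof}

For $\Lambda\in\{\BB^\circ,M\}$ we let $\mc G(\Lambda)$ be the module of $\Gamma$-invariant classes in $\BB/\Lambda$ which have a representative in $\GG_a$ for each $a$. Further we set
\[
 \UU(\Lambda)=\{\mu\in\UU: \text{all }\mu_P\in\Lambda\},\qquad\YY(\Lambda)=\{\nu\in\YY:\text{all }\nu_I-\nu_{I^c}\in\Lambda\}.
\]

\begin{lemma}\label{global}
The kernel of the map $\partial\colon\UU/\UU(\Lambda)\to\YY/\YY(\Lambda)$ is isomorphic to $\mc G(\Lambda)$. Consequently there is an exact sequence
\begin{equation}\label{seqD}
 0\to\C^\kappa\to\mc D\to\mc G(\BB^\circ)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\partial\mu\in\YY(\Lambda)$, the class of $\mu_P$ modulo $\Lambda$ is independent of $P$ and lies in $\mc G(\Lambda)$. This defines an injective map.

Conversely, let $\mu\in\BB$ represent a class in $\mc G(\Lambda)$. Choose representatives $g_a\in\GG_a$ whose germs form an equivariant system. This is possible as the germs are $\Gamma_a$-invariant. Fix a tile $P$. By flabbiness there is $\omega\in\BB^\circ$ which has the same germ as $\mu-g_a$ at each vertex $a$ of $P$. Regular series supported at a single point map onto $\BB^\circ/\Lambda$, so we can arrange that $\omega\in\Lambda$. Let $\mu_P$ be the average of $\mu-\omega$ over the finite stabilizer of $P$. Doing this for one tile in each orbit and translating gives a preimage.

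The sequence \eqref{seqD} now follows from Lemma~\ref{glue}.
\end{proof}

\begin{lemma}\label{nonint}
We have $\mc R(s_0)\subseteq\mc G(M)$, with equality if $s_0\notin\Z$ or if $s_0\in\N$ and $\kappa=0$.
\end{lemma}

\begin{proof}
The inclusion is clear. Let $\sigma_+\nu+\sigma_-\nu'$ represent a class in $\mc G(M)$ at $a$. Applying $1-T$ shows that $\eta=\nu-\nu'\in M$. So the representative is
\begin{equation}\label{repr}
 \sigma\nu'+\sigma_+\eta,\qquad\eta\in M\cap\BB_a .
\end{equation}
In the cases at hand $M=\BB^\circ$. If $\kappa=0$, then $\sigma_+\eta$ is regular. If $2s_0$ is odd, then $\sigma_+\eta\equiv\frac12\sigma\eta$ by Lemma~\ref{averages}.
\end{proof}

\subsection{From boundary values to period functions}

Under the main hypothesis of Theorem~\ref{thmA}, the sequence \eqref{seqD} and Lemma~\ref{nonint} give $\mc D\cong\mc R(s_0)$. The element $(\mu_I)\in\mc D$ corresponding to $\mu\in\mc R(s_0)$ is the \emph{canonical restriction} of $\mu$ to the arcs.

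One more lemma is needed for the negative half-integers. Let $r=-2s_0$ be a positive odd integer. A function on an arc is called a \emph{polynomial} if it is a polynomial of degree at most $r$ in a chart in which the arc is bounded. For the action $\tau_{s_0}$ this does not depend on the chart.

\begin{lemma}\label{poly}
If $V_a=0$ for all $a$, then \eqref{funceq} has no non-zero polynomial solution at $s_0=-r/2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a solution and $a=\infty$. For an edge from $x$ to $\infty$, let $q_x^+$ and $q_x^-$ be the polynomials given by $\psi$ on $[x,+\infty]$ and $[-\infty,x]$. Consider a tile with vertices $\infty$ and $x_1<\dots<x_k$. Since $r$ is odd, $\psi_{[x_i,x_{i+1}]^c}$ equals some polynomial $q_i$ to the right of $x_{i+1}$ and $-q_i$ to the left of $x_i$. By \eqref{funceq},
\[
 q^+_{x_k}-q^+_{x_1}=\sum_iq_i=q^-_{x_k}-q^-_{x_1}.
\]
Thus $q_x^+-q_x^-$ is independent of $x$. It is a $T$-invariant polynomial, so it takes values in $V_a=0$. For $I=[x,+\infty]$ this says that $\psi_I$ continues analytically to $\psi_{I^c}$ across $x$, and to $-\psi_{I^c}$ across $\infty$. Interchanging the roles of the two endpoints gives $\psi_I=0$.
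\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{germs} and Propositions~\ref{slowfast} and \ref{dual}, the modules $\mc D$ and $\FE(s_0)\cong\mc N(1-\mc L)$ have the same dimension $\ord_{s_0}Z+2\kappa$. In view of \eqref{seqD} and Lemma~\ref{nonint}, it suffices to construct an injective homomorphism $\mc D\to\FE(s_0)$.

For $\mu\in\TT$ put $\psi_I=\Phi\mu_{I^c}$. Complements of parents of $I$ are children of $I^c$, so
\begin{equation}\label{intertwine}
 \big((1-\Pi_0-\Pi_1-\Pi_2)\psi\big)_I=\Phi(d\mu)_{I^c}.
\end{equation}
By equivariance and continuation in $s$ we have
\[
 \Phi\sigma_+\nu=\Av_-\Phi\nu,\qquad\Phi\sigma_-\nu=\Av_+T^{-1}\Phi\nu.
\]
So $\psi$ satisfies the endpoint condition. If $2s_0\notin-\N_0$, then Lemma~\ref{kernel} shows that $\mu\mapsto\psi$ induces the desired injection. This is \eqref{periodmap}.

It remains to consider $s_0=-r/2$ with $r$ positive and odd and $\kappa=0$. Then all $V_a$ vanish. Call a regular family \emph{normalized} if its constant term annihilates the polynomials on each arc. On the restrictions of constant terms to polynomials, $d$ induces the transpose of $1-\Pi_0-\Pi_1-\Pi_2$ for $\chi^*$. This map is bijective by Lemma~\ref{poly}. All such restrictions are realized by regular elements of $\TT$ supported at interior points of the arcs. Hence each element of $\mc D$ has a representative $\mu$ for which $d\mu$ is normalized, and $\mu$ is unique up to normalized families. By Lemma~\ref{kernel} and \eqref{intertwine}, $\mu\mapsto\eps^{-1}\psi$ is then a well-defined injection $\mc D\to\FE(s_0)$.
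\end{proof}

\subsection{Cusp forms, and Hecke triangle groups}

\begin{cor}\label{critical}
Let $\chi$ be unitary, $\Rea s_0=\frac12$ and $s_0\ne\frac12$. Then $\ker(1-\mc L_{s_0})$ is isomorphic to the space of $\chi$-twisted Maass cusp forms with eigenvalue $s_0(1-s_0)$. All Jordan chains at $s_0$ have length one, and $\ord_{s_0}Z=\dim\ker(1-\mc L_{s_0})$.
\end{cor}

\begin{proof}
By Remark~\ref{fourier}, cusp forms are resonant states. Conversely, let $u$ be a resonant state with terms $c_ay^{1-s_0}$ at the cusps. The eigenvalue is real, so Green's formula on a truncated fundamental domain gives $(\overline{s_0}-s_0)\sum_a\|c_a\|^2=0$. Thus $u$ is a cusp form. If $\eps^{-2}u+\eps^{-1}u_1\in\mc R(s_0)$, then $u_1$ has polynomial growth and
\[
 (\Delta-s_0(1-s_0))u_1=(1-2s_0)u.
\]
Pairing with $u$ gives $u=0$. Now apply Theorem~\ref{thmA}.
\end{proof}

Let $\Gamma=G_q$ be a cofinite Hecke triangle group and let $\chi$ be trivial. We use the notation $g_k$, $Q$ and $\mc L_{H,s}$ of \cite{MP}. The translates of the imaginary axis tessellate $\h$ by ideal $q$-gons. There is a single orbit of arcs, and the parents of $[0,\infty]$ are the $g_k[0,\infty]$ for $1\le k\le q-1$. So \eqref{funceq} is the functional equation of \cite{MP}, and $\mc L_s$ is the matrix $\mc L_{H,s}$ up to a change of coordinate. The Banach space used in \cite{MP} embeds into $\mc X$ and yields the same determinant. Lemma~\ref{GS} holds with the same proof for nuclear operators of order $0$, so the Jordan chains are the same as well. Let $\mc L^\pm_{H,s}$ denote the restrictions to the $(\pm1)$-eigenspaces of the symmetry induced by $Q$.

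\begin{cor}\label{hecke}
Let $s_0\notin\{(1-k)/2:k\in\N_0\}$. For each sign, the following spaces are isomorphic:
\begin{enumerate}
\item the $G_q$-invariant eigenfunctions $u$ of $\Delta$ with eigenvalue $s_0(1-s_0)$ and $u(-\overline z)=\pm u(z)$, such that $u-c_0y^{1-s_0}$ decays exponentially as $y\to\infty$ for some $c_0\in\C$;
\item the real-analytic functions $\psi$ on $\R^+$ with $\psi=\sum_{k=1}^{q-1}\tau_{s_0}(g_k)\psi$ and $\tau_{s_0}(Q)\psi=\pm\psi$, which have an expansion $\psi(t)\sim t^{1-2s_0}\sum_{k\ge0}b_kt^{-k}$ as $t\to\infty$;
\item $\ker(1-\mc L^\pm_{H,s_0})$.
\end{enumerate}
The order of $\det(1-\mc L^\pm_{H,s})$ at $s_0$ is the dimension of the even, respectively odd, part of $\mc R(s_0)$. If $s_0(1-s_0)\notin[0,\infty)$, then $\dim\ker(1-\mc L_{H,s_0})\le1$, and $\ord_{s_0}Z$ is the maximal length of a Jordan chain.
\end{cor}

\begin{proof}
The reflection $z\mapsto1/\overline z$ normalizes $G_q$ and preserves the tessellation and the kernels of $\mc P$ and $\Phi$. It interchanges the two sides of each cusp. So all our isomorphisms commute with it. On $G_q$-invariant functions it acts like $z\mapsto-\overline z$. The first two claims now follow from Theorem~\ref{thmA}, Remarks~\ref{fourier} and \ref{asymp}, and Lemma~\ref{GS}.

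If $s_0(1-s_0)\notin[0,\infty)$ there are no cusp forms, so $u\mapsto c_0$ is injective on resonant states. Hence the $\C[\eps]$-module $\mc R(s_0)$ is cyclic.
\end{proof}

\section{The divisor of the Selberg zeta function}\label{sec_div}

We now allow all $s_0\in\C$, including the poles of $\mc L_s$ and the non-positive integers.

\begin{thm}\label{thmB}
For every $s_0\in\C$, the space $\mc R(s_0)$ is finite-dimensional and
\[
 \ord_{s_0}Z(\cdot,\chi)=\dim\mc R(s_0)+
 \begin{cases}
 \dim H^1(\Gamma,W_n)-\dim H^0(\Gamma,W_n)&\text{if $s_0=-n\in-\N_0$,}\\
 -\kappa(s_0)&\text{if $s_0\in\frac12+\Z$,}\\
 0&\text{otherwise.}
 \end{cases}
\]
Moreover $\dim\FE(s_0)=\ord_{s_0}Z(\cdot,\chi)+2\kappa(s_0)$.
\end{thm}

Proposition~\ref{dual} and the sequence \eqref{seqD} give
\begin{equation}\label{ordG}
 \ord_{s_0}Z=\dim\mc G(\BB^\circ)-\kappa .
\end{equation}
For $s_0\notin\Z$, Lemma~\ref{nonint} identifies $\mc G(\BB^\circ)$ with $\mc R(s_0)$. At integers we still have to compare $\mc G(\BB^\circ)$ with $\mc G(M)$, and $\mc G(M)$ with $\mc R(s_0)$. This is done in Propositions~\ref{top} and \ref{eis}.

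\subsection{Topological zeros}

\begin{prop}\label{top}
For $s_0=-n\in-\N_0$ there is an exact sequence
\[
 0\to H^0(\Gamma,W_n)\to\mc G(M)\to\mc G(\BB^\circ)\to H^1(\Gamma,W_n)\to0 .
\]
\end{prop}

\begin{proof}
Recall that regular series supported at any single point map onto $\BB^\circ/M\cong W_n$. It follows that $C^0=\UU(\BB^\circ)/\UU(M)$ is the space of all equivariant maps from tiles to $W_n$; here we average over the stabilizers of the tiles. Likewise $C^1=\YY(\BB^\circ)/\YY(M)$ is the space of all equivariant maps from arcs to $W_n$ which change sign under $I\mapsto I^c$. The map $\partial\colon C^0\to C^1$ is the coboundary map of the dual tree. Since $\Gamma$ acts on this tree with finite stabilizers, the kernel and cokernel are $H^0(\Gamma,W_n)$ and $H^1(\Gamma,W_n)$.

Apply the snake lemma to the map $\partial$ between the exact sequences
\begin{gather*}
 0\to C^0\to\UU/\UU(M)\to\UU/\UU(\BB^\circ)\to0,\\
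 0\to C^1\to\YY/\YY(M)\to\YY/\YY(\BB^\circ)\to0.
\end{gather*}
The middle map is onto by Proposition~\ref{dual} and Lemma~\ref{glue}. The kernels are given by Lemma~\ref{global}.
\end{proof}

\subsection{The contribution of the cusps at integers}

\begin{prop}\label{eis}
For $s_0\in\Z$ we have $\dim\mc G(M)/\mc R(s_0)=\kappa$.
\end{prop}

\begin{proof}
For $v\in V_a$ define a series $\iota_v\in\BB$, supported at $a=\infty$, by the finite sum
\[
 \iota_v\Big(|t|^{-2s}\sum_kg_kt^{-k}\Big)=\sum_k\frac{g_k}{(2s)_k}N^kv .
\]
Then $\Phi\iota_v=e^{tN}v$. Since $\Phi$ is injective and equivariant, $\iota_v$ is $\Gamma_a$-invariant. Moreover $y^{-s}\mc P\iota_v$ is a polynomial in $x$ and $y^2$ which equals $e^{xN}v$ at $y=0$. We put $\omega_v=c\,\eps^{-1}\iota_v$.

We first show that
\begin{equation}\label{incoming}
 \sigma_+(M\cap\BB_a)+M=\{\omega_v:v\in V_a(s_0)\}+M .
\end{equation}
Let $\eta\in M\cap\BB_a$. Since $\sigma_+$ has at most a simple pole, we may assume that $\eta$ is a polynomial in $\eps$. By Lemma~\ref{kernel}, a series $\mu$ supported in a proper interval lies in $M$ if and only if $c^{-1}\Phi\mu$ is regular. In particular, $c^{-1}\Phi\eta$ is a regular germ at $a$. By Lemma~\ref{averages},
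\[
 c^{-1}\Phi\sigma_+\eta=\Av_-(c^{-1}\Phi\eta)\equiv\eps^{-1}e^{tN}v=c^{-1}\Phi\omega_v
\]
for some $v\in V_a(s_0)$. Hence $\sigma_+\eta-\omega_v\in M$. By \eqref{moments} we can prescribe any finite jet of the constant term of $c^{-1}\Phi\eta$, so every $v\in V_a(s_0)$ occurs. This proves \eqref{incoming}.

By \eqref{repr} and \eqref{incoming}, each class in $\mc G(M)$ has a representative in $\sigma\BB_a+\omega_{v_a}$ with $v_a\in V_a(s_0)$. We claim that $v_a$ is unique. Suppose that $\sigma\nu+\omega_v\in M$. Apply $c^{-1}\mc P$ and take the zeroth Fourier coefficient. By Lemmas~\ref{poisson} and \ref{outgoing}, the series
\[
 y^{1-s}A(y^2)+\eps^{-1}y^s\big(v+y^2B(y^2)\big)
\]
is regular for some polynomials $A,B$ with coefficients in $V_a((\eps))$. The integers $s_0$ and $1-s_0$ have opposite parity. So only the term $\eps^{-1}y^sv$ involves the functions $y^{s_0}\log^ky$, and $v=0$ follows. We obtain a linear map
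\[
 \mc G(M)\to\bigoplus_{a\bmod\Gamma}V_a(s_0)
\]
with kernel $\mc R(s_0)$.

To see that it is onto, let the $v_a$ be given. Extend the $\omega_{v_a}$ to an equivariant system $(\omega_a)$ indexed by all cuspidal points. Put $\mu^0_P=\sum_a\omega_a$, summed over the vertices of $P$. For adjacent tiles, $\mu^0_P-\mu^0_{P'}$ vanishes near the common vertices, so these differences define an element of $\YY$. Since $\partial$ is onto, there is $\mu^1\in\UU$ with the same differences. Then $\mu=\mu^0_P-\mu^1_P$ is independent of $P$, and hence $\Gamma$-invariant. The series $\mu-\omega_a$ lies in $\GG_a$ and is $\Gamma_a$-invariant, so it lies in $\sigma\BB_a$. By \eqref{incoming} the class of $\mu$ belongs to $\mc G(M)$, and its image is $(v_a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $s_0\notin\Z$ combine \eqref{ordG} with Lemma~\ref{nonint}, noting that $\kappa=0$ unless $2s_0\in\Z$. For $s_0\in\N$ we have $M=\BB^\circ$, and Proposition~\ref{eis} cancels the term $-\kappa$ in \eqref{ordG}. For $s_0\in-\N_0$ use Proposition~\ref{top} in addition. The formula for $\dim\FE(s_0)$ follows from Lemma~\ref{germs} and Proposition~\ref{slowfast}.
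\end{proof}

\begin{remark}
Theorem~\ref{thmB} explains the parameters excluded in Theorem~\ref{thmA}. At a pole $s_0\notin-\N_0$, the dimension of $\FE(s_0)$ exceeds that of $\mc R(s_0)$ by $\kappa$ or $2\kappa$. At $s_0=-n$ the two dimensions differ by $2\kappa+\dim H^1(\Gamma,W_n)-\dim H^0(\Gamma,W_n)$.

Poles to the right of $\frac12$ do occur. For the modular group and $\chi=\mathrm{Sym}^2$ we have $Z(s,\chi)=Z(s-1)Z(s)Z(s+1)$. This function has a simple pole at $\frac32$, and $\kappa(\frac32)=\rank N^2=1$.
\end{remark}

\end{document}
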